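\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Po{\mathcal{P}}
\newcommand\Qo{\mathcal{Q}}
\newcommand\dP{\mathbf{P}}
\newcommand\1{\mathbf{1}}
\newcommand\Ord[1]{\mathcal{O}(#1)}
\newcommand\Chain[1]{\mathcal{C}(#1)}
\newcommand\Hansen[1]{\mathcal{H}(#1)}
\newcommand\ehr{\mathrm{Ehr}}
\newcommand\tA{\widetilde{A}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\title{Perfect graphs with non-unimodal $h^*$-vectors}
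\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Neggers--Stanley conjecture, in the form that is still open, predicts that
the $h^*$-vector of the chain polytope of a poset is unimodal and even
log-concave. Chain polytopes are stable set polytopes of perfect graphs, and
these are exactly the $2$-level anti-blocking polytopes. We show that
unimodality fails in this class: for every large $d$ there is a split graph on
$d$ vertices whose stable set polytope has an $h^*$-vector with $\Omega(\log
d)$ peaks. In particular, $2$-level polytopes, all of whose pulling
triangulations are unimodular, need not have unimodal $h^*$-vectors. The peaks
come from the oscillation of the expected run lengths in a random sequence.

Hansen polytopes and double chain polytopes are Gorenstein and do have unimodal
$h^*$-vectors. We prove that Hansen polytopes of perfect graphs realize every
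finite pattern of log-concavity and log-convexity, and that log-concavity fails
for the double chain and double order polytopes of compatible double posets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Po \subset \R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$.
Its \Defn{Ehrhart polynomial} $\ehr_\Po(m) = |m\Po \cap \Z^d|$ is encoded by
the \Defn{$h^*$-polynomial} $h^*_\Po(t) = h^*_0 + h^*_1 t + \cdots + h^*_d
t^d$, which is defined by
\begin{equation}\label{eqn:hstar}
    \sum_{m \ge 0} \ehr_\Po(m)\, t^m \ = \ \frac{h^*_\Po(t)}{(1-t)^{d+1}}.
\end{equation}
The entries of the \Defn{$h^*$-vector} $(h^*_0,\dots,h^*_d)$ are nonnegative
integers. A sequence is \Defn{unimodal} if it first weakly increases and then
weakly decreases, and it is \Defn{log-concave} if $h_k^2 \ge h_{k-1}h_{k+1}$
for all $k$. Deciding which polytopes have $h^*$-vectors of this shape is a
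long-standing theme of Ehrhart theory; see Braun's survey~\cite{Braun}.

The best known instance concerns posets. The order polytope $\Ord{P}$ and the
chain polytope $\Chain{P}$ of a finite poset $P$ have the same
$h^*$-polynomial~\cite{TwoPoset}, which counts the linear extensions of $P$ by
descents. Neggers~\cite{Neggers} conjectured that it has only real zeros, and
Stanley extended the conjecture to labelled posets. Br\"and\'en~\cite{Branden}
and Stembridge~\cite{Stembridge} found counterexamples, but log-concavity and
unimodality are open. For graded posets, unimodality is a theorem of Reiner and
Welker~\cite{RW}.

Chappell, Friedl, and Sanyal~\cite{CFS} studied two natural enlargements of the
class of poset polytopes. The first keeps the geometry. A polytope is
\Defn{$\mathbf{2}$-level} if every facet-defining linear function takes only
two values on the vertices. With respect to the lattice spanned by their
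vertices, these are the \emph{compressed} polytopes, those for which every
pulling triangulation is unimodular~\cite{Sullivant}. Up to linear isomorphism,
the $2$-level polytopes that are \emph{anti-blocking}, as chain polytopes are,
coincide with the stable set polytopes $\Po_G$ of perfect graphs
$G$~\cite[Prop.~3.10]{CFS}. It is observed in~\cite[Sect.~3.4]{CFS} that little
is known about their Ehrhart polynomials. The second enlargement replaces $P$
by a \Defn{double poset}, a set with two partial orders, and leads to the
double order and double chain polytopes. The aim of this paper is to determine
whether the conjectured behavior of posets persists in these two classes. We
show that it does not.

\subsection{Split graphs and peaks}
For a perfect graph $G$, the second half of the $h^*$-vector of $\Po_G$ is
weakly decreasing. If all maximal cliques of $G$ have the same size, then
$\Po_G$ is Gorenstein and the whole vector is unimodal; see
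Athanasiadis~\cite{Athanasiadis} and Ohsugi and Hibi~\cite{OH}. For a long time
unimodality was expected for all polytopes with the integer decomposition
property (IDP). Hofscheier, Kurylenko, and Nill~\cite{HKN} found IDP polytopes
whose $h^*$-vectors are not log-concave, and Ferroni~\cite{Ferroni} recently
disproved unimodality by means of Cayley sums of boxes. Ferroni's paper is the
work closest to ours. The IDP is much weaker than $2$-levelness, and we are not
aware of an earlier non-unimodal example that is $2$-level.

Our main result, Theorem~\ref{thm:peaks}, states that \emph{for every large $d$
there is a split graph $G$ on $d$ vertices such that the $h^*$-vector of
$\Po_G$ has at least $c \log d$ peaks}, where $c > 0$ is an absolute constant.
Split graphs are chordal and hence perfect. Their stable set polytopes are
again Cayley sums of boxes, but now every side has length $0$ or $1$. In
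Section~\ref{sec:split} we compute the $h^*$-polynomial of every split graph.
For a suitable family, the top coefficients converge after scaling to the
numbers
\[
    1, \quad e-1, \quad e^2 - 2e, \quad e^3 - 3e^2 + \tfrac{3}{2}e, \quad \dots
\]
From the second term on, these are the expected lengths of the successive
ascending runs in a random sequence. It is classical that they tend to $2$ and
that they do not do so monotonically~\cite[Sect.~5.1.3]{Knuth}. In
Section~\ref{sec:peaks} we turn this oscillation into peaks. The resulting
polytopes stay close to posets: one can take each of them to be the convex hull
of the two chain polytopes of a double poset (Corollary~\ref{cor:two_chain}).

\subsection{Hansen polytopes and double posets}
The Hansen polytope $\Hansen{G}$ of a perfect graph~\cite{Hansen}, the double
chain polytope $\Chain{\dP}$ of a double poset $\dP$, and, for compatible
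$\dP$, the double order polytope $\Ord{\dP}$ are Gorenstein and have regular
unimodular triangulations~\cite{CFS}. By a theorem of Bruns and
R\"omer~\cite{BR}, their $h^*$-vectors are symmetric and unimodal. The
remaining question is log-concavity, which Ferroni~\cite{Ferroni} showed to
fail for general Gorenstein IDP polytopes. In Section~\ref{sec:logconc} we
prove that \emph{every finite pattern of strict log-concavity and strict
log-convexity in degrees $k \ge 2$ occurs for some Hansen polytope}
(Theorem~\ref{thm:patterns}). Thus log-concavity is not forced even by
$2$-levelness, central symmetry, and the Gorenstein property together. We also
construct \emph{compatible double posets for which the common $h^*$-vector of
$\Chain{\dP}$ and $\Ord{\dP}$ is not log-concave} (Theorem~\ref{thm:double}).

\subsection{What remains open}
We do not settle the Neggers--Stanley conjecture itself. The graphs behind
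Theorem~\ref{thm:peaks} contain the $3$-sun as an induced subgraph and so are
not comparability graphs. The mechanism of Section~\ref{sec:logconc} cannot
work for a single poset, because the values of an order polynomial are
log-concave~\cite{Brenti,CPP}. Our results show that a proof of the conjecture
must use more than $2$-levelness and the anti-blocking property. We also note
that our non-unimodal examples are very large, and we do not know the smallest
dimension in which one exists.

\tableofcontents

\section{Stable set polytopes of split graphs}\label{sec:split}

\subsection{Perfect graphs and lattice points}
Let $G = (V,E)$ be a finite graph. For $S \subseteq V$ and $a \in \R^V$, we
write $\1_S$ for the indicator vector of $S$ and $a(S) = \sum_{v \in S} a_v$.
The \Defn{stable set polytope} of $G$ is the $|V|$-dimensional polytope
\[
    \Po_G \ := \ \conv( \1_S : S \subseteq V \text{ stable} ).
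\]
It is \Defn{anti-blocking}: it lies in the nonnegative orthant, and $0 \le a'
\le a \in \Po_G$ implies $a' \in \Po_G$. The graph $G$ is \Defn{perfect} if the
chromatic number of every induced subgraph equals its clique number. We use two
classical facts.

\begin{thm}[{\cite{Lovasz,Chvatal}}]\label{thm:perfect}
    Let $G$ be a perfect graph.
    \begin{enumerate}
        \item[\rm (i)] $\Po_G = \{ a \in \R^V_{\ge 0} : a(C) \le 1 \text{ for
            all cliques } C \subseteq V \}$.
        \item[\rm (ii)] Replacing the vertices of $G$ by cliques or by stable
            sets of twins yields a perfect graph.
    \end{enumerate}
\end{thm}

By (i), the polytope $\Po_G$ is $2$-level. Part (ii) gives the integer
decomposition property.

\begin{cor}\label{cor:idp}
    If $G$ is perfect, then every lattice point in $k\Po_G$ is a sum of $k$
    indicator vectors of stable sets.
\end{cor}
\begin{proof}
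    Given $a \in k\Po_G \cap \Z^V$, replace each vertex $v$ by a clique of size
    $a_v$. The new graph is perfect and has clique number at most $k$. The
    classes of a $k$-coloring project to stable sets of $G$ whose indicator
    vectors sum to $a$.
\end{proof}

\subsection{The $h^*$-polynomial of a split graph}
A graph is \Defn{split} if its vertex set is the disjoint union of a stable set
$X$ and a clique $Y$. Split graphs are chordal and therefore perfect. For $x
\in X$, let $N_x \subseteq Y$ be the set of vertices of $Y$ that are \emph{not}
adjacent to $x$.

For $b \ge 1$, let $a(b,k)$ be the number of permutations of $[b] =
\{1,\dots,b\}$ with exactly $k$ maximal ascending runs. Set $a(0,0) = 1$ and
$a(0,k) = 0$ for $k > 0$. We need the \Defn{Eulerian polynomials} in two
normalizations,
\[
    \tA_b(t) \ := \ \sum_{k} a(b,k)\, t^k \qquad \text{and} \qquad
    A_b(t) \ := \ t^b \tA_b(1/t).
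\]
With the convention $0^0 = 1$, they satisfy~\cite[Sect.~1.4]{EC1}
\begin{equation}\label{eqn:euler}
    \sum_{u \ge 0} u^b\, t^u \ = \ \frac{\tA_b(t)}{(1-t)^{b+1}}
    \qquad \text{and} \qquad
    \sum_{u \ge 0} (u+1)^b\, t^u \ = \ \frac{A_b(t)}{(1-t)^{b+1}}.
\end{equation}
In particular, $\tA_0 = 1$ and $\tA_1 = t$.

\begin{prop}\label{prop:split}
    Let $G$ be a split graph with stable set $X$ and clique $Y$. Then
    \[
        h^*_{\Po_G}(t) \ = \ \sum_{\varphi} A_{|\varphi^{-1}(0)|}(t)
        \prod_{y \in Y} \tA_{|\varphi^{-1}(y)|}(t),
    \]
    where the sum runs over all maps $\varphi : X \to Y \uplus \{0\}$ with
    $\varphi(x) \in N_x \cup \{0\}$ for all $x \in X$.
\end{prop}
\begin{proof}
    Every clique of $G$ is contained in $Y$ or in one of the cliques $\{x\}
    \cup (Y \setminus N_x)$. For $a \in \Z_{\ge 0}^{X \cup Y}$, put $u := m -
    a(Y)$. By Theorem~\ref{thm:perfect}(i), we have $a \in m\Po_G$ if and only
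    if $u \ge 0$ and $a_x \le u + a(N_x)$ for all $x \in X$. Hence
    \[
        \sum_{m \ge 0} \ehr_{\Po_G}(m)\, t^m \ = \
        \sum_{u \ge 0} \ \sum_{a \in \Z^Y_{\ge 0}} t^{u + a(Y)}
        \prod_{x \in X} \Bigl( (u+1) + \sum_{y \in N_x} a_y \Bigr).
    \]
    Expanding the product gives one term $(u+1)^{|\varphi^{-1}(0)|} \prod_y
    a_y^{|\varphi^{-1}(y)|}$ for each map $\varphi$. For fixed $\varphi$, the
    sums over $u$ and over the $a_y$ separate and are evaluated
    by~\eqref{eqn:euler}. The resulting denominator is $(1-t)^{|X|+|Y|+1}$,
    which is the denominator in~\eqref{eqn:hstar}.
\end{proof}

For $n,M \ge 1$, let $G_{n,M}$ be the split graph with stable set $X =
\{x_1,\dots,x_n\}$ and clique $Y = Y_1 \uplus \cdots \uplus Y_n$, where $|Y_j|
= M$ and $x_j$ is adjacent to exactly the vertices in $Y \setminus Y_j$. It has
$n(M+1)$ vertices.

\begin{cor}\label{cor:GnM}
    The $h^*$-polynomial of the stable set polytope of $G_{n,M}$ is
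    \[
        \sum_{b=0}^n \binom{n}{b} A_b(t)\, (Mt)^{n-b}.
    \]
\end{cor}
\begin{proof}
    The sets $N_{x_j} = Y_j$ are disjoint, so every $y \in Y$ has at most one
    preimage under $\varphi$. There are $\binom{n}{b}M^{n-b}$ maps with
    $|\varphi^{-1}(0)| = b$, and each contributes $A_b(t)\, t^{n-b}$.
\end{proof}

\begin{example}\label{ex:small}
    The graph $G_{2,1}$ is the path on four vertices, which is the
    comparability graph of the poset `N'. The formula gives $1 + 3t + t^2$, in
    agreement with the five linear extensions of that poset. The graph
    $G_{3,1}$ is the \Defn{$\mathbf{3}$-sun}, and we obtain $1 + 7t + 7t^2 +
    t^3$.
\end{example}

\section{Peaks}\label{sec:peaks}

\subsection{Run lengths}
For $k \ge 0$ define
\[
    L_k \ := \ \sum_{b \ge 0} \frac{a(b,k)}{b!}.
\]
A permutation with $k$ runs is determined by the run to which each letter
belongs. Hence
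\begin{equation}\label{eqn:kb}
    a(b,k) \ \le \ k^b,
\end{equation}
and so $L_k \le e^k$. In an infinite sequence of independent uniform random
numbers, the $b$-th term lies in the $k$-th ascending run with probability
$a(b,k)/b!$. Thus, for $k \ge 1$, the number $L_k$ is the expected length of
that run. These numbers describe the top of the $h^*$-vector of $G_{n,n}$.

\begin{prop}\label{prop:limit}
    Let $(h^*_i)$ be the $h^*$-vector of the stable set polytope of $G_{n,n}$.
    Then for $0 \le k \le n$
    \[
        0 \ \le \ L_k - \frac{h^*_{n-k}}{n^n} \ \le \ \frac{k^2 e^k}{2n}.
    \]
\end{prop}
\begin{proof}
    The coefficient of $t^{b-k}$ in $A_b(t)$ is $a(b,k)$. By
    Corollary~\ref{cor:GnM},
    \[
        \frac{h^*_{n-k}}{n^n} \ = \ \sum_{b=0}^n \binom{n}{b}
        \frac{a(b,k)}{n^b} \ = \ \sum_{b \ge 0} \pi_b\, \frac{a(b,k)}{b!},
        \qquad \text{where } \ \pi_b := \frac{n(n-1)\cdots(n-b+1)}{n^b}.
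    \]
    Now $\pi_b$ is the probability that $b$ independent uniform samples from
    $[n]$ are distinct. So $0 \le 1 - \pi_b \le \binom{b}{2}/n$ for all $b \ge
    0$. The claim follows from~\eqref{eqn:kb} and $\sum_b \binom{b}{2} k^b/b! =
    k^2e^k/2$.
\end{proof}

The generating function of the $L_k$, and the fact that its complex poles make
them oscillate, can be found in Knuth~\cite[Sect.~5.1.3]{Knuth}. We prove the
quantitative form that we need.

\begin{lem}\label{lem:osc}
    There are real numbers $\rho > 1$ and $\eta > 0$ and positive integers $p$
    and $k_0$ with the following property. Any $p$ consecutive integers larger
    than $k_0$ include integers $i$ and $j$ such that
    \[
        L_i - L_{i-1} \ \ge \ \eta\, \rho^{-i} \qquad \text{and} \qquad
        L_j - L_{j-1} \ \le \ -\eta\, \rho^{-j}.
    \]
\end{lem}
\begin{proof}
    For complex $s$ near $0$, the following sums converge absolutely,
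    and~\eqref{eqn:euler} gives
    \begin{equation}\label{eqn:gf}
        \sum_{k \ge 0} L_k s^k \ = \ \sum_{b \ge 0} \frac{\tA_b(s)}{b!}
        \ = \ (1-s) \sum_{u \ge 0} s^u \sum_{b \ge 0} \frac{u^b(1-s)^b}{b!}
        \ = \ \frac{1-s}{1 - se^{1-s}}.
    \end{equation}
    So, with $L_{-1} := 0$, the differences $L_k - L_{k-1}$ are the Taylor
    coefficients of the meromorphic function
    \[
        \Phi(s) \ := \ \frac{(1-s)^2}{D(s)}, \qquad
        D(s) \ := \ 1 - se^{1-s}.
    \]
    Since $D'(s) = (s-1)e^{1-s}$, the function $D$ has a double zero at $s =
    1$, and all its other zeros are simple. For real $s \neq 1$ we have
    $se^{1-s} < 1$. Hence the poles of $\Phi$ are exactly the non-real zeros of
    $D$, and they are simple.

    A point $s = re^{i\vartheta}$ with $r > 0$ and $0 < \vartheta < \pi$ is a
    zero of $D$ if and only if
    \begin{equation}\label{eqn:zero}
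        1 + \log r - r\cos\vartheta \ = \ 0 \qquad \text{and} \qquad
        \vartheta - r \sin\vartheta \ \in \ 2\pi\Z.
    \end{equation}
    Such zeros exist. Indeed, on the curve $r = (\vartheta +
    2\pi)/\sin\vartheta$ the second condition holds, and the left-hand side of
    the first tends to $-\infty$ as $\vartheta \to 0$ and to $+\infty$ as
    $\vartheta \to \pi$. Every such zero has $r > 1$, because $0 < \vartheta -
    r\sin\vartheta < \pi$ for $r \le 1$. Finally, the first condition
    in~\eqref{eqn:zero} determines $\vartheta$ from $r$.

    It follows that $\Phi$ has exactly two poles of minimal modulus, say $\rho
    e^{\pm i\theta}$, with $\rho > 1$ and $0 < \theta < \pi$. Subtracting their
    principal parts leaves a function that is holomorphic in a disc of radius
    larger than $\rho$. Therefore there are $\kappa > 0$ and $\phi \in \R$ with
    \[
        \rho^k (L_k - L_{k-1}) \ = \ \kappa \cos(k\theta + \phi) + o(1)
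        \qquad \text{as } k \to \infty.
    \]
    Let $p := \lceil 2\pi/\theta \rceil + 1$. Any $p$ consecutive terms of the
    progression $k\theta + \phi$ span an interval of length at least $2\pi$.
    So one of them is within $\theta/2$ of an even multiple of $\pi$, and one
    is within $\theta/2$ of an odd multiple. The lemma holds with $\eta :=
    \frac{\kappa}{2}\cos(\theta/2) > 0$ and $k_0$ sufficiently large.
\end{proof}

\subsection{Non-unimodal $h^*$-vectors}
We say that a sequence $(h_i)$ has at least $q$ \Defn{peaks} if there are
indices $i_1 < j_1 < i_2 < \cdots < j_{q-1} < i_q$ such that $h_{i_l} > h_{j_l}
< h_{i_{l+1}}$ for $1 \le l < q$. This property is invariant under reversing
the sequence, and a sequence with at least two peaks is not unimodal.

\begin{thm}\label{thm:peaks}
    There is a constant $c > 0$ such that for all sufficiently large $n$ the
    $h^*$-vector of the stable set polytope of $G_{n,n}$ has at least $c \log
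    n$ peaks. For all sufficiently large $d$, there is a split graph $G$ on $d$
    vertices such that the $h^*$-vector of the $2$-level polytope $\Po_G$ has
    at least $\frac{c}{3} \log d$ peaks.
\end{thm}
\begin{proof}
    Take $\rho,\eta,p,k_0$ from Lemma~\ref{lem:osc}. Set $g_k := h^*_{n-k}/n^n$
    and
    \[
        K \ := \ \left\lfloor \frac{\log n}{2 + \log \rho} \right\rfloor.
    \]
    Then $K \le n$ and $K^2(e\rho)^K = o(n)$. For large $n$ and $1 \le k \le
    K$, Proposition~\ref{prop:limit} therefore gives
    \[
        \bigl| (g_k - g_{k-1}) - (L_k - L_{k-1}) \bigr|
        \ \le \ \frac{K^2e^K}{2n} \ < \ \eta\,\rho^{-K} \ \le \
        \eta\,\rho^{-k}.
    \]
    By Lemma~\ref{lem:osc}, every block of $p$ consecutive integers in
    $\{k_0+1,\dots,K\}$ contains an index $i$ with $g_i > g_{i-1}$ and an index
    $j$ with $g_j < g_{j-1}$. Let $q := \lfloor (K-k_0)/2p \rfloor$ and choose
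    $2q$ disjoint blocks. From these we alternately pick a strict rise and a
    strict fall, starting with a rise. Between each chosen rise and the next
    chosen fall, take an index at which $g$ is largest. Between each chosen
    fall and the next chosen rise, take an index at which $g$ is smallest.
    These indices exhibit $q$ peaks, and $q \ge c\log n$ for a suitable $c > 0$
    and all large $n$.

    For the second claim, let $n$ be maximal with $n(n+1) \le d$, so that $\log
    n \ge \frac13 \log d$ for large $d$. Add $d - n(n+1)$ vertices to
    $G_{n,n}$, each adjacent to all other vertices. They can be put into the
    clique $Y$, where they lie in none of the sets $N_x$. By
    Proposition~\ref{prop:split}, the $h^*$-polynomial does not change.
\end{proof}

\begin{example}
    Expanding~\eqref{eqn:gf} gives
    \[
        L_k \ = \ k \sum_{j=1}^k (-1)^{k-j}\, \frac{j^{k-j-1}}{(k-j)!}\, e^j
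        \qquad \text{for } k \ge 2.
    \]
    The values are tabulated in~\cite[Sect.~5.1.3]{Knuth}. In particular,
    \[
        L_5 = 2.00005757\ldots, \qquad L_7 = 1.99999964\ldots, \qquad
        L_8 = 1.99999988\ldots
    \]
    For $n \ge 10^{12}$ and $k \le 8$, the error in
    Proposition~\ref{prop:limit} is less than $10^{-7}$. Hence $h^*_{n-8} >
    h^*_{n-7} < h^*_{n-5}$ for all these $n$. We made no attempt to optimize
    this bound.
\end{example}

The \Defn{chain polytope} $\Chain{P}$ of a poset $P$ is the convex hull of the
indicator vectors of its antichains~\cite{TwoPoset}. For a double poset $\dP =
(P,\preceq_+,\preceq_-)$, we write $P_+$ and $P_-$ for the two underlying
posets. The conjecture of Neggers holds in its original form for
series-parallel posets~\cite{Wagner}. Two such orders on the same set are
already enough to destroy unimodality.

\begin{cor}\label{cor:two_chain}
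    For every $q$ there is a double poset $\dP$ with $P_+$ and $P_-$
    series-parallel such that $\conv(\Chain{P_+} \cup \Chain{P_-})$ is a
    $2$-level polytope whose $h^*$-vector has at least $q$ peaks.
\end{cor}
\begin{proof}
    We define two orders on the vertex set $X \cup Y$ of $G_{n,n}$. Let $P_+$
    be the ordinal sum of the antichain $X$ and a chain on $Y$. Let $P_-$ be
    the ordinal sum, over $j = 1,\dots,n$, of the disjoint unions of $\{x_j\}$
    with a chain on $Y_j$. The stable sets of $G_{n,n}$ are the subsets of $X$
    and the subsets of the pairs $\{x_j,y\}$ with $y \in Y_j$. These are
    exactly the sets that are antichains in $P_+$ or in $P_-$. So the convex
    hull in question is the stable set polytope of $G_{n,n}$, and
    Theorem~\ref{thm:peaks} applies.
\end{proof}

\section{Hansen polytopes and double posets}\label{sec:logconc}

For two full-dimensional lattice polytopes $\Po,\Qo \subset \R^V$, we consider
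the \Defn{Cayley sum}
\[
    \Cay(\Po,\Qo) \ := \ \conv\bigl( \Po \times \{1\} \ \cup \ (-\Qo) \times
    \{0\} \bigr)
\]
with respect to the lattice $\Z^V \times \Z$. Slicing by the last coordinate
shows that
\begin{equation}\label{eqn:cayley}
    \ehr_{\Cay(\Po,\Qo)}(k) \ = \ \sum_{k_1 + k_2 = k}
    \bigl| (k_1\Po - k_2\Qo) \cap \Z^V \bigr|.
\end{equation}
The \Defn{Hansen polytope} of a graph $G$ is $\Hansen{G} := \Cay(\Po_G,\Po_G)$.
It is centrally symmetric, and it is $2$-level if $G$ is perfect~\cite{Hansen}.
The \Defn{double chain polytope} and the \Defn{double order polytope} of a
double poset are
\[
    \Chain{\dP} \ := \ \Cay(\Chain{P_+},\Chain{P_-}) \qquad \text{and} \qquad
    \Ord{\dP} \ := \ \Cay(\Ord{P_+},\Ord{P_-}).
\]
In~\cite{CFS} these polytopes are dilated by $2$, translated, and measured in
the affine lattice $2\Z^V \times (2\Z+1)$, which leads to the same Ehrhart
polynomials.

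Write $z = z^+ - z^-$ for the decomposition of a vector into its positive and
negative parts. If $z = a - b$ with $a,b \ge 0$, then $z^+ \le a$ and $z^- \le
b$. So for anti-blocking $\Po$ and $\Qo$, as in~\cite[Lem.~3.12]{CFS},
\begin{equation}\label{eqn:signs}
    z \in k_1\Po - k_2\Qo \quad \Longleftrightarrow \quad
    z^+ \in k_1\Po \ \text{ and } \ z^- \in k_2\Qo.
\end{equation}

\subsection{Blow-ups}
Let $G = (V,E)$ be a graph with $V \neq \varnothing$ and with positive integer
weights $(w_v)_{v \in V}$. For $K \ge 1$, the \Defn{blow-up} $G^{K}$ is
obtained by replacing each vertex $v$ by a stable set of $Kw_v$ twins. For $k
\ge 0$ we define
\[
    \mu_k \ := \ \max_{S_1,\dots,S_k} \ \prod_{v \in V} (1 + m_v)^{w_v},
    \qquad m_v := |\{ i : v \in S_i \}|,
\]
where $S_1,\dots,S_k$ range over the stable sets of $G$. It suffices to
consider maximal stable sets, and $1 = \mu_0 < \mu_1 < \mu_2 < \cdots$. A
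sequence of lattice polytopes $(\Qo_K)_{K \ge 1}$ of dimension $O(K)$ has
\Defn{growth $(\mu_k)$} if
\[
    \lim_{K \to \infty} \ehr_{\Qo_K}(k)^{1/K} \ = \ \mu_k \qquad
    \text{for every } k \ge 0.
\]

\begin{lem}\label{lem:growth}
    If $(\Qo_K)$ has growth $(\mu_k)$, then $h^*_k(\Qo_K)^{1/K} \to \mu_k$ for
    every $k \ge 0$.
\end{lem}
\begin{proof}
    With $d = \dim \Qo_K$, equation~\eqref{eqn:hstar} gives $h^*_k =
    \sum_{i=0}^k (-1)^i \binom{d+1}{i} \ehr_{\Qo_K}(k-i)$. The binomial
    coefficients are bounded by a polynomial in $K$, and $\mu_{k-i} < \mu_k$
    for $i \ge 1$. Hence the term with $i = 0$ dominates.
\end{proof}

\begin{prop}\label{prop:blowup}
    If $G$ is perfect, then both $(\Po_{G^K})$ and $(\Hansen{G^K})$ have growth
    $(\mu_k)$.
\end{prop}
\begin{proof}
    Let $N$ be the number of maximal stable sets of $G$. The maximal stable
    sets of $G^K$ are their blow-ups. We claim that
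    \[
        \mu_k^K \ \le \ \ehr_{\Po_{G^K}}(k) \ \le \ \ehr_{\Hansen{G^K}}(k)
        \ \le \ (k+1) N^k \mu_k^K.
    \]
    For the first inequality, let $a$ be the sum of the indicator vectors of
    the blow-ups of an optimal tuple $S_1,\dots,S_k$. The box $\{z : 0 \le z
    \le a\}$ lies in $k\Po_{G^K}$ and has $\mu_k^K$ lattice points. The second
    inequality follows from the term $k_2 = 0$ in~\eqref{eqn:cayley}.

    For the third, note that $G^K$ is perfect by Theorem~\ref{thm:perfect}(ii).
    By~\eqref{eqn:signs} and Corollary~\ref{cor:idp}, every lattice point of
    $k_1\Po_{G^K} - k_2\Po_{G^K}$ lies in a box $\{ z : -b \le z \le a\}$,
    where $a$ and $b$ are sums of $k_1$ and $k_2$ indicator vectors of maximal
    stable sets, respectively. There are at most $N^k$ such boxes. Each has
    $\prod_v (1 + a_v + b_v) \le \mu_k^K$ lattice points, where the product
    runs over the vertices of $G^K$.
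\end{proof}

\begin{example}\label{ex:sun}
    Let $G = G_{3,1}$ be the $3$-sun with $Y_j = \{y_j\}$. Give weight $2$ to
    each $x_j$ and weight $3$ to each $y_j$. The maximal stable sets are $X$
    and $B_j = \{x_j,y_j\}$ for $j = 1,2,3$. Clearly $\mu_1 = 2^6$, and the
    triple $(B_1,B_2,B_3)$ shows that $\mu_3 \ge 2^{15}$. Up to symmetry there
    are four pairs to consider, namely $(X,X)$, $(X,B_1)$, $(B_1,B_1)$, and
    $(B_1,B_2)$. Their values are $3^6$, $2^7 3^2$, $3^5$, and $2^{10}$. Thus
    $\mu_2 = 1152$ and
    \[
        \mu_1\mu_3 \ \ge \ 2097152 \ > \ 1327104 \ = \ \mu_2^2.
    \]
\end{example}

\begin{rem}
    The example is a weighted version of a familiar observation. By the theorem
    of Greene and Kleitman~\cite{GK}, the largest size of a union of $k$ stable
    sets in a comparability graph is a concave function of $k$. For the $3$-sun
    these sizes are $3,4,6$.
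\end{rem}

\subsection{Arbitrary patterns}
A sequence $(h_k)$ is \Defn{strictly log-convex at $k$} if $h_k^2 <
h_{k-1}h_{k+1}$ and \Defn{strictly log-concave at $k$} if $h_k^2 >
h_{k-1}h_{k+1}$.

\begin{thm}\label{thm:patterns}
    Let $q \ge 3$ and $I \subseteq \{2,\dots,q-1\}$. There is a perfect graph
    $H$ such that the $h^*$-vectors of $\Po_H$ and of $\Hansen{H}$ are strictly
    log-convex at every $k \in I$ and strictly log-concave at every $k \in
    \{2,\dots,q-1\} \setminus I$. The same holds for the sequences of values of
    their Ehrhart polynomials.
\end{thm}
\begin{proof}
    By Lemma~\ref{lem:growth} and Proposition~\ref{prop:blowup}, it suffices to
    find a weighted perfect graph $G$ for which $(\mu_k)$ has the prescribed
    pattern. We can then take $H = G^K$ for large $K$.

    Let $G$ be the split graph with stable set $X = [q]^q$ and clique $Y = \{
    (l,i) : 1 \le i \le l \le q \}$, in which $\xi \in X$ and $(l,i) \in Y$ are
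    non-adjacent if and only if $\xi_l = i$. Its maximal stable sets are $X$
    and the sets
    \[
        S_{l,i} \ := \ \{ (l,i) \} \cup \{ \xi \in X : \xi_l = i \}.
    \]

    We now choose the weights. Let $e_1,\dots,e_q$ be integers such that
    $e_{k-1} - 2e_k + e_{k+1}$ equals $1$ for $k \in I$ and $-1$ for all other
    $k \in \{2,\dots,q-1\}$. Let $C$ be an integer so large that $(C+e_l)/l$ is
    positive and strictly decreasing in $l$. For a positive integer $W$, set
    \[
        W_l \ := \ W + q!\,\frac{C + e_l}{l}.
    \]
    Then $W_1 > \cdots > W_q$ are integers, and $\delta := W_1 - W_q$ does not
    depend on $W$. Choose first an integer $u$ and then $W$ such that
    \begin{equation}\label{eqn:weights}
        \tfrac25\, u \ > \ q\delta \qquad \text{and} \qquad
        \tfrac25\, W_1 \ > \ q\delta + uq^{q+1}.
    \end{equation}
    Give weight $u$ to each vertex of $X$ and weight $W_l$ to $(l,i)$. We claim
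    that
    \begin{equation}\label{eqn:mu}
        \log_2 \mu_k \ = \ kW_k + kuq^{q-1} \qquad \text{for } 1 \le k \le q.
    \end{equation}

    The \emph{value} of a $k$-tuple of maximal stable sets is $\sum_v w_v
    \log_2(1+m_v)$. For integers $m \ge 0$ we have $\log_2(1+m) \le m$, with
    equality for $m \le 1$, and $\log_2(1+m) \le m - \frac25$ for $m \ge 2$.
    There are three cases.
    \begin{enumerate}
        \item The tuple contains $X$ or repeats a set. Then the vertices in $Y$
            contribute at most $(k - \frac25)W_1$, and those in $X$ contribute
            at most $kuq^q$. By~\eqref{eqn:weights}, the value is less than
            $kW_q$.
        \item The tuple consists of $k$ distinct sets $S_{l,i}$, and not all of
            them have the same index $l$. Two sets with different indices $l$
            share a vertex of $X$. So the value is at most $kW_1 + u(kq^{q-1} -
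            \frac25)$. By~\eqref{eqn:weights}, this is less than $kW_q +
            kuq^{q-1}$.
        \item The tuple consists of $k$ distinct sets $S_{l,i}$ with the same
            index $l$. This is possible exactly when $l \ge k$. The sets are
            pairwise disjoint, and the value is $kW_l + kuq^{q-1}$.
    \end{enumerate}
    The maximum is attained in the third case with $l = k$, which
    proves~\eqref{eqn:mu}. Therefore $\log_2 \mu_k = k(W + uq^{q-1}) + q!\,(C +
    e_k)$. Its second differences are $q!$ times those of $(e_k)$, as required.
\end{proof}

\subsection{Double chain and double order polytopes}
A double poset is \Defn{compatible} if $P_+$ and $P_-$ have a common linear
extension. In this case, the transfer map of Chappell, Friedl, and Sanyal shows
that $\Chain{\dP}$ and $\Ord{\dP}$ have the same Ehrhart
polynomial~\cite[Thm.~4.3 and Cor.~4.8]{CFS}. The $3$-sun is not a
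comparability graph, but its maximal stable sets can be shared between two
compatible orders.

\begin{thm}\label{thm:double}
    There are compatible double posets $\dP_K$ on $15K$ elements such that the
    common $h^*$-vector of $\Chain{\dP_K}$ and $\Ord{\dP_K}$ satisfies
    \[
        \frac{h^*_1\, h^*_3}{(h^*_2)^2} \ \longrightarrow \ \infty
        \qquad \text{as } K \to \infty.
    \]
    In particular, it is not log-concave for large $K$.
\end{thm}
\begin{proof}
    The ground set is the vertex set of the blow-up of the weighted $3$-sun in
    Example~\ref{ex:sun}. Let $U_j$ be the set of the $2K$ twins of $x_j$, and
    let $R_j$ be the set of the $3K$ twins of $y_j$. Put $U := U_1 \cup U_2
    \cup U_3$ and $R := R_1 \cup R_2 \cup R_3$. Fix a linear order that lists
    the sets $U_1,R_1,U_2,R_2,U_3,R_3$ one after the other. Let $P_-$ be the
    ordinal sum of the three antichains $U_j \cup R_j$ for $j = 1,2,3$. In
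    $P_+$, the set $R$ is a chain, ordered by the fixed linear order, and the
    elements of $U$ are incomparable to all other elements. The fixed linear
    order extends both, so $\dP_K$ is compatible.

    We show that $(\Chain{\dP_K})$ has the growth $(\mu_k)$ of
    Example~\ref{ex:sun}. Consider a $k$-tuple of maximal stable sets of the
    $3$-sun with $k_1$ copies of $X$ and $k_2$ sets of the form $B_j$. Let $b$
    be the sum of the $k_2$ corresponding vectors $\1_{U_j \cup R_j}$. The box
    \begin{equation}\label{eqn:box}
        \{ z : -b \le z \le k_1\1_U \}
    \end{equation}
    is contained in $k_1\Chain{P_+} - k_2\Chain{P_-}$. It has at most $\mu_k^K$
    lattice points, with equality for an optimal tuple.

    Conversely, let $z$ be a lattice point of $k_1\Chain{P_+} -
    k_2\Chain{P_-}$, and let $z'$ be the vector that agrees with $z^+$ on $R$
    and vanishes on $U$. By~\eqref{eqn:signs}, the entries of $z'$ sum to at
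    most $k_1$, so there are at most $(9K+1)^k$ possibilities for $z'$.
    Moreover, \eqref{eqn:signs} and Corollary~\ref{cor:idp}, applied to the
    comparability graph of $P_-$, show that $z - z'$ lies in one of the at most
    $3^{k}$ boxes~\eqref{eqn:box}. With~\eqref{eqn:cayley} we obtain
    \[
        \mu_k^K \ \le \ \ehr_{\Chain{\dP_K}}(k) \ \le \
        (k+1)\, 3^k\, (9K+1)^k\, \mu_k^K.
    \]
    By Lemma~\ref{lem:growth} and Example~\ref{ex:sun}, the $K$-th root of
    $h^*_1h^*_3/(h^*_2)^2$ converges to $\mu_1\mu_3/\mu_2^2 > 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Athanasiadis}
C.~A. Athanasiadis, \emph{$h^*$-vectors, Eulerian polynomials and stable
polytopes of graphs}, Electron. J. Combin. 11(2) (2004), R6.

\bibitem{Branden}
P.~Br\"and\'en, \emph{Counterexamples to the Neggers--Stanley conjecture},
Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.

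\bibitem{Braun}
B.~Braun, \emph{Unimodality problems in Ehrhart theory}, in Recent Trends in
Combinatorics, IMA Vol. Math. Appl. 159, Springer, 2016, 687--711.

\bibitem{Brenti}
F.~Brenti, \emph{Unimodal, log-concave and P\'olya frequency sequences in
combinatorics}, Mem. Amer. Math. Soc. 81 (1989), no.~413.

\bibitem{BR}
W.~Bruns and T.~R\"omer, \emph{$h$-vectors of Gorenstein polytopes}, J. Combin.
Theory Ser. A 114 (2007), 65--76.

\bibitem{CPP}
S.~H. Chan, I.~Pak, and G.~Panova, \emph{Effective poset inequalities},
arXiv:2205.02798.

\bibitem{CFS}
T.~Chappell, T.~Friedl, and R.~Sanyal, \emph{Two double poset polytopes}, SIAM
J. Discrete Math. 31 (2017), 2378--2413; arXiv:1606.04938.

\bibitem{Chvatal}
V.~Chv\'atal, \emph{On certain polytopes associated with graphs}, J. Combin.
Theory Ser. B 18 (1975), 138--154.

\bibitem{Ferroni}
L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

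\bibitem{GK}
C.~Greene and D.~J. Kleitman, \emph{The structure of Sperner $k$-families}, J.
Combin. Theory Ser. A 20 (1976), 41--68.

\bibitem{Hansen}
A.~B. Hansen, \emph{On a certain class of polytopes associated with
independence systems}, Math. Scand. 41 (1977), 225--241.

\bibitem{HKN}
J.~Hofscheier, V.~Kurylenko, and B.~Nill, \emph{Examples of IDP lattice
polytopes with non-log-concave $h^*$-vector}, arXiv:2505.18896.

\bibitem{Knuth}
D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~3: Sorting and
Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Normal hypergraphs and the perfect graph conjecture},
Discrete Math. 2 (1972), 253--267.

\bibitem{Neggers}
J.~Neggers, \emph{Representations of finite partially ordered sets}, J. Combin.
Inform. System Sci. 3 (1978), 113--133.

\bibitem{OH}
H.~Ohsugi and T.~Hibi, \emph{Special simplices and Gorenstein toric rings}, J.
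Combin. Theory Ser. A 113 (2006), 718--725.

\bibitem{RW}
V.~Reiner and V.~Welker, \emph{On the Charney--Davis and Neggers--Stanley
conjectures}, J. Combin. Theory Ser. A 109 (2005), 247--280.

\bibitem{TwoPoset}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986),
9--23.

\bibitem{EC1}
R.~P. Stanley, \emph{Enumerative Combinatorics, Vol.~1}, 2nd ed., Cambridge
University Press, 2012.

\bibitem{Stembridge}
J.~R. Stembridge, \emph{Counterexamples to the poset conjectures of Neggers,
Stanley, and Stembridge}, Trans. Amer. Math. Soc. 359 (2007), 1115--1128.

\bibitem{Sullivant}
S.~Sullivant, \emph{Compressed polytopes and statistical disclosure
limitation}, Tohoku Math. J. 58 (2006), 433--445.

\bibitem{Wagner}
D.~G. Wagner, \emph{Enumeration of functions from posets to chains}, European
J. Combin. 13 (1992), 313--324.

\end{thebibliography}

\end{document}
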